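\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\on}{\mathbf{1}}
\newcommand{\off}{\mathbf{0}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tF}{\tilde F}

\begin{document}
\title{The Most General Local Edge Elimination Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I. Averbouch, B. Godlin and J.A. Makowsky (2007) proved that their polynomial $\xi(G,x,y,z)$ is universal for recurrences in edge deletion, contraction and extraction with constant coefficients. They left open whether case distinctions on local properties of the edge give other universal polynomials. We allow the coefficients to be arbitrary functions of a ball of fixed radius around the edge, including its edge labels and the way it is connected through the rest of the graph. If the deletion coefficient never vanishes, then on loopless graphs every confluent recurrence defines, up to an explicit prefactor, an instance of $\xi$, of its acyclic part, or of a matching polynomial with one variable for each edge multiplicity. On simple graphs all three are determined by $\xi$. The hypothesis is needed: without it we construct a solution which requires infinitely many variables even on simple graphs. Finally, with no such hypothesis, we determine all confluent recurrences which distinguish only loops, bridges and ordinary edges.
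\end{abstract}

\section{Introduction}

The Tutte polynomial, the matching polynomial and the bivariate chromatic polynomial can all be computed by eliminating one edge at a time. I. Averbouch, B. Godlin and J.A. Makowsky \cite{AGM,AGM10} found their common generalization $\xi(G,x,y,z)$, and proved that it covers every recurrence of this kind which treats all edges alike. Yet the usual recurrence for the Tutte polynomial has separate cases for loops and bridges. In \cite[footnote 2]{AGM} they point out that case distinctions depending on local properties of the edge might lead to other polynomials, and for this reason they call $\xi$ only \emph{a} most general polynomial. We determine what such case distinctions can produce.

Graphs are finite and may have loops and parallel edges. Edges carry labels from a non-empty set $\Lambda$, and isomorphisms preserve labels; the unlabeled case is $|\Lambda|=1$. The number of components of $G=(V,E)$ is $k(G)$.

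\subsection{Local recurrence relations}

We write $G_{-e}$, $G_{/e}$ and $G_{\dagger e}$ for the results of \emph{deleting} $e$, \emph{contracting} $e$, and \emph{extracting} $e$, that is, deleting its ends.

\begin{defn}
Let $r\ge1$, let $S$ be a tuple of vertices of $G$, called \emph{roots}, and let $B$ be the set of vertices at distance at most $r$ from $S$. For $p,q\in B$ write $p\sim q$ if they are joined by a path using no edge of $G[B]$. The \emph{$r$-type} of $(G,S)$ is the isomorphism class of $(G[B],S,\sim)$. For the $r$-type of an edge we mark the edge and use its ends as roots. A function of $(G,S)$ or $(G,e)$ is \emph{local} if, for some $r$, it depends only on the $r$-type.
\end{defn}

Local functions can see labels, multiplicities, degrees and short cycles near $e$. They can also see whether $e$ is a loop or a bridge, and whether its ends are cut vertices. They may take infinitely many values.

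Let $\K$ be a field and $x$ an indeterminate. A \emph{local recurrence} is
\begin{equation}\label{rec}
\begin{aligned}
F(G)&=w_e\,F(G_{-e})+y_e\,F(G_{/e})+z_e\,F(G_{\dagger e}),\\
F(G_1\oplus G_2)&=F(G_1)F(G_2),\qquad F(K_1)=x,\qquad F(\emptyset)=1,
\end{aligned}
\end{equation}
where $\oplus$ is disjoint union and $w_e,y_e,z_e\in\K$ are local functions of $(G,e)$. It is \emph{confluent} if some graph invariant $F$ with values in $\K[x]$ satisfies it for all $G$ and all $e$. This $F$ is unique, and we call it the \emph{solution}.

For constant coefficients $w,y,z$, Theorem 1 of \cite{AGM} says that (\ref{rec}) is confluent if and only if $z=0$ or $w=1$.\footnote{Already there $x$ has to be an indeterminate: at $x=1$ the constant $1$ is a solution whenever $w+y+z=1$.} By Theorems 2 and 6 of \cite{AGM}, the coefficients $(1,yt_e,zt_e)$, with $t_e$ depending only on the label of $e$, have the solution
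\begin{equation}\label{xi}
\xi_{lab}(G,x,y,z,\bar t)=\sum_{A,B}x^{k(A\cup B)-c(B)}\,y^{|A|+|B|-c(B)}\,z^{c(B)}\prod_{e\in A\cup B}t_e .
\end{equation}
Here $A,B\subseteq E$ cover disjoint sets of vertices, $k(A\cup B)$ counts the components of $(V,A\cup B)$, and $c(B)$ counts those of $(V(B),B)$. Setting all $t_e=1$ gives $\xi$.

\subsection{The most general local edge elimination polynomials}

Besides $\xi_{lab}$ we need two polynomials and a class of prefactors.

\paragraph{Acyclic part.} We obtain $\xi_{ac}$ by restricting the sum (\ref{xi}) to pairs for which $A\cup B$ contains no cycle.

\paragraph{Matching polynomial with multiplicities.} The \emph{bundle} $uv$ is the set of edges joining two distinct adjacent vertices $u,v$. Let $m(uv)$ be the multiset of its labels; in the unlabeled case this is just the multiplicity. With one variable $\zeta_m$ for each non-empty finite multiset $m$, put
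\[
M(G,x,\bar\zeta)=\sum_{N}x^{|V|-2|N|}\prod_{uv\in N}\zeta_{m(uv)},
\]
where $N$ runs over sets of vertex-disjoint bundles. This is the Heilmann--Lieb polynomial \cite{HL} of the underlying simple graph, weighted by the bundles.

\paragraph{Prefactors.} A \emph{prefactor} is an invariant of loopless graphs of the form
\begin{equation}\label{pre}
g(G)=\gamma_0^{\,k(G)}\prod_{H}\gamma(H).
\end{equation}
Here $H$ runs over the connected subgraphs of $G$ of diameter at most some fixed $D$, the constants $\gamma_0,\gamma(H)$ are non-zero, and $\gamma(H)$ depends only on the isomorphism class of $H$. Examples are the familiar factors $\gamma_0^{k(G)}\gamma_1^{|V|}\gamma_2^{|E|}$. Multiplication by a prefactor changes the coefficients of a recurrence only by local factors (Lemma \ref{lem:pre}), so a classification has to allow for it.

\medskip
Our main result is:

\begin{thm}\label{main}
Let $F$ be the solution of a confluent local recurrence in which $w_e\ne0$ whenever $e$ is not a loop. Then there is a prefactor $g$ over $\K(x)$ such that
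\[
F(G)=g(G)\,P(G)\qquad\text{for all loopless graphs }G,
\]
where $P$ is obtained from one of $\xi_{lab}$, $\xi_{ac}$, $M$ by substituting elements of $\K(x)$ for the variables. Conversely, each of these three polynomials is the solution of such a recurrence.
\end{thm}

Nothing beyond locality is assumed about the coefficients at loops.

For unlabeled graphs, give $x,y,z$ the weights $1,1,2$. A term of (\ref{xi}) then has weight $|V|$ plus the nullity of $A\cup B$, so $\xi_{ac}$ is the part of $\xi$ of lowest weight. On simple graphs $M=\xi(G,x,0,\zeta_1)$. Also, $k(G)$ is the lowest power of $x$ in $\xi(G,x,y,0)$. Hence:

\begin{cor}
For every $F$ as in Theorem \ref{main} there is a $D$ such that, for simple unlabeled $G$, the value $F(G)$ is determined by $\xi(G,x,y,z)$ and the numbers of copies in $G$ of the connected graphs of diameter at most $D$.
\end{cor}

Neither $M$ nor the hypothesis on $w_e$ can be removed from Theorem \ref{main}. Call an invariant \emph{finitary} on a class of graphs if it is, on that class, a prefactor times a substitution instance of some graph polynomial over $\mathbb Q$ in finitely many variables.

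\begin{thm}\label{inf}
For unlabeled graphs the following hold.
\begin{enumerate}
\item[(a)] $M$ is not finitary on loopless graphs.
\item[(b)] There is a confluent local recurrence, with $w_e=0$ for some edges, whose solution is not finitary on simple graphs.
\end{enumerate}
\end{thm}

\subsection{Loops, bridges and ordinary edges}

For the classical case distinction we can include graphs with loops and need no hypothesis on the coefficients.

\begin{thm}\label{three}
Use in (\ref{rec}) the coefficients $(w',y',z')$ for bridges, the rule $F(G)=pF(G_{-e})+qF(G_{\dagger e})$ for loops, and the coefficients $(w,y,z)$ for all other edges. This recurrence is confluent if and only if one of the following holds:
\begin{gather}
z=z'=q=0;\label{c1}\\
w=w'=1,\quad y=y',\quad z=z',\quad (p-1)z=yq.\label{c2}
\end{gather}
\end{thm}

Theorem 1 of \cite{AGM} is the case $(w',y',z')=(w,y,z)$, $p=w+y$, $q=z$.

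\subsection{Comparison with earlier work}

For deletion and contraction alone, J.G. Oxley and D.J.A. Welsh \cite{OW} treated constant coefficients with separate cases for loops and bridges. T. Zaslavsky \cite{Z}, B. Bollob\'as and O. Riordan \cite{BR}, and J. Ellis-Monaghan and L. Traldi \cite{ET} let the coefficients depend also on the label of $e$. D.N. Yetter \cite{Y} studied general conditions for linear recurrences to define invariants. With extraction, \cite[Theorem 4]{AGM} gives sufficient conditions for coefficients depending on the label of $e$. In Theorem \ref{main} the coefficients depend on the surroundings of $e$, which change during the elimination.

B. Godlin, E. Katz and J.A. Makowsky \cite{GKM} allow case distinctions definable in second order logic. They assume confluence and derive subset expansions, but do not classify the solutions. Equivalent forms of $\xi$ were found by M. Trinks \cite{T1,T2} and J. White \cite{W}, and one goes back to L. Borzacchini and C. Pulito; see \cite{T2,FM}. Trinks \cite{T1} also gave a formula for $\xi$ at a cut vertex, which is the model for Section \ref{sec:one}. The idea of simulating a graph operation by a linear combination of rooted graphs comes from the contractors and connectors of L. Lov\'asz and B. Szegedy \cite{LS}.

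\medskip
The proof of Theorem \ref{main} occupies Sections \ref{sec:norm}--\ref{sec:expl}. Section \ref{sec:norm} normalizes the recurrence. Section \ref{sec:sw} introduces \emph{switches}, which turn a vertex or an edge on and off in a way that the coefficients cannot detect. In Sections \ref{sec:one} and \ref{sec:two} we construct switches and use them to remove the dependence of the coefficients on the surroundings. Section \ref{sec:expl} solves the resulting recurrence. Theorems \ref{inf} and \ref{three} are proved in Sections \ref{sec:inf} and \ref{sec:three}.

\section{Prefactors and normalization}\label{sec:norm}

Two facts about types will be used throughout. First, the $(r+d)$-type at $S$ determines the $r$-type at any roots within distance $d$ of $S$. Second, let $Y,Y'$ have the same $r$-type at $S$, and glue the same graph $X$ to each of them along $S$. The results have the same $r$-type at any roots chosen in $X$. This persists when vertices of $X$ are deleted or identified, or edges between them are eliminated. Both facts hold because a path between vertices of $B$ splits into edges of $G[B]$ and segments which avoid $S$ and are recorded by $\sim$.

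In Sections \ref{sec:norm}--\ref{sec:two} graphs are loopless unless stated otherwise. We write $G_{-v}$ for vertex deletion, $G_{-uv}$ for deletion of a whole bundle, and $G_{\dagger uv}$ for deletion of $u$ and $v$. The graph $G_{/uv}$ is obtained by identifying $u$ and $v$ and discarding all edges between them.

\begin{lem}\label{lem:pre}
For a nowhere zero multiplicative invariant $g$ the following are equivalent: (i) $g$ is a prefactor; (ii) $g(G)/g(G_{-e})$ is local; (iii) $g(G)/g(G_{-v})$ is local. In this case $g(G_{/uv})/g(G)$ and $g(G_{\dagger uv})/g(G)$ are local as well.
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Deleting the edges at $v$ one by one shows that (ii) implies (iii). The converse holds since $(G_{-e})_{-v}=G_{-v}$ for an end $v$ of $e$. The last assertion follows from (iii), as $G_{\dagger uv}$ arises by vertex deletions from both $G$ and $G_{/uv}$.

Suppose that $\Delta(G,e)=g(G)/g(G_{-e})$ depends only on the $r$-type. A \emph{wire} is a path of length $2r+5$, with one fixed label, whose inner vertices have degree two. The type of its middle edge $f$ depends only on whether $f$ is a bridge. After dividing $g$ by a suitable $\gamma_0^{k(G)}$, the two values of $\Delta(G,f)$ agree. Then for every edge $e$ outside the wire
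\[
\Delta(G,e)/\Delta(G_{-f},e)=\Delta(G,f)/\Delta(G_{-e},f)=1 .
\]
The type of any $(G,e)$ is realized by $G[B]$ with a wire between every two distinct equivalent vertices. Cutting the wires gives $\Delta(G,e)=\Delta(G[B],e)$.

We finish by M\"obius inversion, as for Markov random fields \cite{Gr}. Put $\gamma(K_1)=g(K_1)$, and for non-empty $H$ without isolated vertices put
\[
\gamma(H)=\prod_{C\subseteq E(H)}g(V(H),C)^{(-1)^{|E(H)\setminus C|}} .
\]
Then $g(G)$ is the product of $\gamma(H)$ over all subgraphs of these two kinds. If $H$ has an edge $f$ outside the ball of another edge $e$, the factors of $\gamma(H)$ cancel in groups of four. So $\gamma(H)=1$ unless $H$ is connected of diameter at most $2r+1$.
\end{proof}

Let $F$ be as in Theorem \ref{main}, and let $e=uv$ be an edge of a loopless $G$. Eliminating the loops of $G_{/e}$ expresses $F(G_{/e})$ through $F(G_{/uv})$ and $F(G_{\dagger uv})$, with local coefficients in $\K$. By induction $F(G)$ has degree $|V|$, and its leading term $g_0(G)$ satisfies $g_0(G)=w_e\,g_0(G_{-e})$. Thus $g_0$ is a prefactor, and we replace $F$ by $F/g_0$.

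Let $L=\K(x)$, let $\mm$ be the set of its elements of negative degree, including $0$, and let $U$ be the multiplicative group $1+\mm$. We now have
\begin{equation}\label{norm}
F(G)\in U,\qquad F(G)=aF(G_{-e})+bF(G_{/uv})+cF(G_{\dagger uv}),
\end{equation}
where $a\in U$ and $b,c\in\mm$ depend only on the $r$-type of $(G,e)$ for some $r$. We fix this $r$, and \emph{type} means $r$-type from now on. The core of Theorem \ref{main} is the following statement.

\begin{prop}\label{core}
There are a prefactor $g$ and constants $y,z,t_m\in L$ such that $\tF=gF$ satisfies, for every bundle $uv$ of every $G$,
\begin{equation}\label{const}
\tF(G)=\tF(G_{-uv})+t_{m(uv)}\bigl(y\,\tF(G_{/uv})+z\,\tF(G_{\dagger uv})\bigr).
\end{equation}
\end{prop}

If $F$ is itself a prefactor, take $\tF=1$ and $t_m=0$. In proving the proposition we therefore \emph{assume that $F$ is not a prefactor}.

\section{Combinations and switches}\label{sec:sw}

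\subsection{Combinations of rooted graphs}

We consider either graphs with one root $v$, or graphs with two distinct roots $u,v$. The product $XY$ glues corresponding roots. If $Y$ has type $\sigma$, we write $Y\in\sigma$ and denote the type of $XY$ by $\sigma X$; it depends only on $\sigma$ and the type of $X$. Put $Y^\circ=Y_{-v}$ for one root and $Y^\circ=Y_{/uv}$ for two roots, and let
\[
\rho(Y)=F(Y)/F(Y^\circ).
\]
A type is \emph{rich} if $\rho$ is not constant on it, and \emph{poor} otherwise.

A \emph{combination} of type $\sigma$ is a formal $L$-linear combination $\mathbf y$ of graphs of type $\sigma$. We extend $F$ and all graph operations multilinearly. An identity whose coefficients depend only on types remains valid when combinations are glued in, since all terms receive the same coefficients. The \emph{vector} of $\mathbf y$ is $(F(\mathbf y),F(\mathbf y^\circ))$. In a rich type every vector in $L^2$ occurs.

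In both settings we will show that, for every $X$ and $\sigma$, there are $A,\pi\in U$ and $C\in\mm$ such that for all $Y\in\sigma$
\begin{equation}\label{aff}
F(XY)=\pi F(X^\circ)\bigl(AF(Y)+CF(Y^\circ)\bigr),\qquad
F((XY)^\circ)=\pi F(X^\circ)F(Y^\circ),
\end{equation}
where $\pi$ depends only on $\sigma$ and the type of $X$.

\begin{lem}\label{lem:aff}
Assume (\ref{aff}). If $\sigma$ is rich, then so is $\sigma X$. Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] For all rich $\sigma$, the coefficient $A$ depends only on $\sigma$ and the type of $X$.
\item[(II)] There are $\omega_\sigma\in L$ such that $\omega_{\sigma X}=A\omega_\sigma+C$ for all rich $\sigma$ and all $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\rho(XY)=\varphi_X^\sigma(\rho(Y))$ with the invertible map $\varphi_X^\sigma(t)=At+C$. This gives the first claim. For rich $\sigma$ this affine map is unique, so
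\[
\varphi_{X'}^{\sigma X}\circ\varphi_X^\sigma=\varphi_{XX'}^\sigma=\varphi_X^{\sigma X'}\circ\varphi_{X'}^\sigma .
\]
For $X_1,X_2$ of equal type put $\delta^\sigma=(\varphi_{X_2}^\sigma)^{-1}\circ\varphi_{X_1}^\sigma$. The displayed identity gives $\varphi_X^\sigma\circ\delta^\sigma=\delta^{\sigma X}\circ\varphi_X^\sigma$. Comparing two rich types through their product, we see that the slope of $\delta^\sigma$ is the same for all rich $\sigma$. If it is $1$ for every pair $X_1,X_2$, then (I) holds. Otherwise fix a pair with slope different from $1$, and let $\omega_\sigma$ be the unique fixed point of $\delta^\sigma$. Then $\varphi_X^\sigma(\omega_\sigma)$ is fixed by $\delta^{\sigma X}$, which is (II).
\end{proof}

For rich $\sigma$ let $\kk_\sigma$ be a combination of type $\sigma$ with vector $(1,0)$ in case (I) and $(\omega_\sigma,1)$ in case (II). By (\ref{aff}),
\begin{equation}\label{kill}
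F(X\kk_\sigma)=\kappa\,F(X^\circ),\qquad
\kappa=\begin{cases}\pi A&\text{in case (I)},\\ \pi\,\omega_{\sigma X}&\text{in case (II)}.\end{cases}
\end{equation}
In both cases $\kappa$ depends only on $\sigma$ and the type of $X$. So $\kk_\sigma$ deletes the root, or identifies the two roots, provided that $\kappa\neq0$.

\subsection{Switches}

A \emph{vertex switch} is a pair $\on,\off$ of combinations of the same type with one root. Its \emph{sites} are vertices, and it is inserted by gluing. An \emph{edge switch} consists of one such pair for each label, with two roots. We require that both combinations are invariant under exchanging the roots, and that the roots are connected in their type. Its sites are edges, and it is inserted in place of an edge with the given label. In both cases we demand, for every $G$ and every site $s$, that
\begin{equation}\label{sw}
F(G[s\leftarrow\on])=\mu(G,s)F(G),\qquad F(G[s\leftarrow\off])=\nu(G,s)F(G_{-s}),
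\end{equation}
where $\mu$ and $\nu$ are non-zero and depend only on the type of $(G,s)$.

For a set $S$ of sites, let $G_S$ have $\off$ at the sites in $S$ and $\on$ at all others. Let $N(G)$ be the value of $F$ with $\off$ at every site, and put $\tF(G)=F(G_\emptyset)/N(G)$.

\begin{lem}\label{lem:sw}
$N$ is nowhere zero, $\tF/F$ is a prefactor, and
\begin{equation}\label{mixed}
F(G_S)=N(G)\,\tF(G_{-S}).
\end{equation}
\end{lem}

\begin{proof}
Remove the sites in $S$ one at a time by (\ref{sw}). This gives $F(G_S)=\lambda F((G_{-S})_\emptyset)$ and $N(G)=\lambda N(G_{-S})$ with the same $\lambda\ne0$, because $\on$ and $\off$ have the same type. Hence $N\ne0$ and (\ref{mixed}) holds. Inserting switches shortens no distances and preserves connectivity. So $N(G)/N(G_{-s})$ is local, and $N$ is a prefactor by Lemma \ref{lem:pre}.

It remains to treat $h(G)=F(G_\emptyset)/F(G)$. Let $s,s'$ be sites at distance greater than $r$. A switch at one of them does not change the type at the other. Evaluating $F(G[s\leftarrow\on,s'\leftarrow\off])$ in both orders therefore gives $\mu(G,s)=\mu(G_{-s'},s)$. Consequently $\mu(G,s)=\mu(G_{-e},s)$ for every edge $e$ at distance greater than $r$ from $s$. (For vertex switches, delete an end of $e$ from both graphs.)

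For any ordering $s_1,s_2,\dots$ of the sites we have $h(G)=\prod_i\mu(G_i,s_i)$, where $G_i$ has fixed graphs of the switch types inserted at $s_1,\dots,s_{i-1}$. Given $e$, list first the sites other than $e$ within distance $r$ of $e$, and list $e$ last if it is a site. In $h(G)/h(G_{-e})$ the factors of the distant sites cancel, and the product of the remaining ones is local at $e$. So $h$ is a prefactor, and so is $\tF/F=h/N$.
\end{proof}

\section{Gluing at one vertex}\label{sec:one}

In this section graphs have one root $v$. Eliminate all edges of $X$ in $XY$ by (\ref{norm}). Apart from isolated vertices, each resulting graph is $Y$ or $Y^\circ$, and every term with $Y^\circ$ has a factor $c\in\mm$. The coefficients depend only on $X$ and the type of $Y$. Since all values of $F$ lie in $U$, we obtain (\ref{aff}) with $\pi=1$.

As $F$ is not a prefactor, Lemma \ref{lem:pre} provides a rich type $\sigma_0$. Fix $Y_0\in\sigma_0$ and a combination $\mathbf a$ of type $\sigma_0$ with vector $(1,0)$. A rooted graph is \emph{dressed} if it arises from a rooted graph $X_0$ by gluing a copy of $Y_0$ to every non-root vertex.

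\begin{lem}\label{lem:dress}
Let $\mathbf y$ be a combination and $\omega\in L$. If $F(X\mathbf y)\in\omega U$ for all dressed $X$, then this holds for all $X$.
\end{lem}

\begin{proof}
Let $X$ arise from $X_0$ by gluing $Y_0$ to some of the non-root vertices. We use induction on the number of the remaining non-root vertices of $X_0$. Let $p$ be one of them, and let $X'$ be $X$ with $Y_0$ glued at $p$. Applying (\ref{aff}) at $p$ gives
\[
F(X'\mathbf y)=A'F(X\mathbf y)+C'F(X_{-p}\,\mathbf y),\qquad A'\in U,\ C'\in\mm .
\]
The first and last values lie in $\omega U$ by induction, hence so does $F(X\mathbf y)$.
\end{proof}

\begin{lem}\label{lem:omega}
In case (II), either all $\omega_\sigma$ vanish or none does.
\end{lem}

\begin{proof}
Any two rich types have a common multiple, so it suffices to show $\omega_{\sigma X}\in\omega_\sigma U$. By (\ref{kill}) and Lemma \ref{lem:dress} we may assume that $X$ is dressed. We use induction on the degree of the root. For degree $0$ we have $\sigma X=\sigma$.

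Otherwise take an edge $e=vp$ of $X$, and form $\mathbf x$ by replacing the copy of $Y_0$ at $p$ by $\mathbf a$. Apply (\ref{norm}) to $e$ in $\mathbf x\kk_\sigma$. The extraction term has the factor $F(\mathbf a^\circ)=0$. By (\ref{kill}), so has the contraction term. What remains is
\[
\omega_{\sigma X}F(\mathbf x^\circ)=a\,\omega_{\sigma X_{-e}}F(\mathbf x^\circ).
\]
By (\ref{aff}) at $p$ we have $F(\mathbf x^\circ)\in U$, and the induction step follows.
\end{proof}

\begin{lem}\label{lem:dich}
Either there is a vertex switch, or
\begin{gather}
F(XY)/\bigl(F(X)F(Y)\bigr)\text{ depends only on the types of $X$ and $Y$},\label{cut}\\
F(G)=aF(G_{-e})+bF(G_{/uv})\quad\text{for every edge }e=uv,\label{two}
\end{gather}
with new coefficients $a\in U$, $b\in\mm$ depending only on the type of $(G,e)$.
\end{lem}

\begin{proof}
Suppose first that we are in case (II) and all $\omega_\sigma$ vanish. Then $C=0$ in (\ref{aff}) for all rich $\sigma$. Hence $F(XY)/F(Y)$ depends only on $X$ and the type of $Y$; for poor types this is automatic. By symmetry (\ref{cut}) follows. Now glue $\mathbf a$ to $G$ at $u$ and apply (\ref{norm}) to $e$. The extraction term vanishes, and removing $\mathbf a$ by (\ref{cut}) gives (\ref{two}).

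In all other cases $\kappa$ in (\ref{kill}) is never zero, by Lemma \ref{lem:omega}. For dressed $X$, form $\mathbf n_X$ by replacing every copy of $Y_0$ by $\kk_{\sigma_0}$. Applying (\ref{kill}) at each non-root vertex of $X_0$ gives
\[
F(Y\mathbf n_X)=\mu F(Y)\quad\text{for all }Y,
\]
where $\mu\ne0$ depends only on $X$ and the type of $Y$. If some dressed $X$ has a rich type $\tau$, then $\on=\mathbf n_X$, $\off=\kk_\tau$ is a vertex switch.

Suppose instead that all dressed $X$ have poor types. The vector of $\mathbf n_X$ is non-zero, so the vector of $X$ is a multiple of it. By (\ref{aff}), $F(XY)$ is then a fixed multiple of $F(Y\mathbf n_X)=\mu F(Y)$. Take $\mathbf y$ of type $\sigma_0$ with vector $(0,1)$. Then $F(X\mathbf y)=0$ for dressed $X$, and by Lemma \ref{lem:dress} for all $X$. But $F(\mathbf y\kk_{\sigma_0})=\kappa\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:vs}
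If there is a vertex switch, then Proposition \ref{core} holds.
\end{lem}

\begin{proof}
Take $\tF$ from Lemma \ref{lem:sw}. Put $n_1=F(\on^\circ)$, $n_0=F(\off^\circ)$ and $x_0=\tF(K_1)=F(\on)/F(\off)$. We have $n_1\ne n_0x_0$. Otherwise $\on$ and $\off$ would have proportional vectors, and by (\ref{aff}) and (\ref{sw}) the ratio $F(G)/F(G_{-v})$ would be local.

Fix $G$ and a bundle $uv$. Applying (\ref{norm}) to its edges in turn gives a relation of the same form with $G_{-uv}$ in place of $G_{-e}$. We apply it to $G_S$; its coefficients do not depend on $S$. Let $i,j\in\{0,1\}$ be the states of the switches at $u,v$. The extracted graph has value $n_in_jF((G_{\dagger uv})_S)$. In the contracted graph one vertex carries both switches. We remove the one from $v$ by (\ref{sw}), with factors $\mu,\nu$ independent of $S$. If $j=1$, the value is $\mu F((G_{/uv})_S)$, with the merged vertex in state $i$. If $j=0$, it is $\nu n_iF((G_{\dagger uv})_S)$. The states $(0,1)$ and $(1,0)$ give the same contracted graph, so $\mu N(G_{/uv})=\nu n_1N(G_{\dagger uv})$ by (\ref{mixed}).

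Now divide by $N(G)$ and use (\ref{mixed}). We obtain $\alpha,\beta,\delta\in L$, independent of $S$, such that with $H=G_{-S}$
\begin{align*}
\tF(H)&=\alpha\tF(H_{-uv})+\beta n_1\tF(H_{/uv})+\delta n_1^2\tF(H_{\dagger uv})&&\text{for }u,v\notin S,\\
x_0&=\alpha x_0+n_1(\beta+\delta n_0)&&\text{from }S=V\setminus\{u\},\\
1&=\alpha+n_0(\beta+\delta n_0)&&\text{from }S=V.
\end{align*}
Since $n_1\ne n_0x_0$, the last two equations force $\beta=-\delta n_0$ and $\alpha=1$. For $S=\emptyset$ the first equation is then (\ref{const}) with $y=-n_0$, $z=n_1$ and $t=\delta n_1$. For $S=V\setminus\{u,v\}$ it reads $\tF(H)=x_0^2+t(n_1-n_0x_0)$. So $t$ depends only on $m(uv)$.
\end{proof}

\section{Gluing at two vertices}\label{sec:two}

It remains to prove Proposition \ref{core} under (\ref{cut}) and (\ref{two}). Graphs now have two roots $u,v$. By (\ref{cut}), a type in which the roots are not connected is poor.

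If $G_{-e}$, rooted at the ends of $e$, has a poor type, then $F(G_{/uv})/F(G_{-e})$ is determined by that type. For such edges we absorb the second term of (\ref{two}) into the first, so that $b=0$. Some $b$ remains non-zero, since $F$ is not a prefactor. The degrees of the non-zero $b$ are negative integers. Let $b_0$ be a coefficient of maximal degree.

Eliminate the edges of $X$ in $XY$ by (\ref{two}), using (\ref{cut}) as soon as the roots have been identified. This proves (\ref{aff}); the factor $\pi$ comes from applying (\ref{cut}) to $(XY)^\circ$. If the roots are not adjacent in $X$, it takes at least two contractions to identify them. Hence
\begin{equation}\label{small}
\deg C\le2\deg b_0<\deg b_0\qquad\text{if the roots are not adjacent in }X.
\end{equation}

\begin{lem}\label{lem:contr}
There is a rich type $\tau$ such that, for $\kk_\tau$, the factor $\kappa$ in (\ref{kill}) is non-zero whenever the roots are not adjacent in $X$.
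\end{lem}

\begin{proof}
Let $(G,e)$ have coefficient $b_0$, and let $\sigma$ be the type of $G_{-e}$, which is rich. In case (I) take $\tau=\sigma$. In case (II), regard $e$ as a graph with two roots. Then $\omega_{\sigma e}=a\omega_\sigma+b_0$. So for one $\tau\in\{\sigma,\sigma e\}$ we have $\omega_\tau\neq0$ and $\deg\omega_\tau\ge\deg b_0$. By (\ref{small}), $\omega_{\tau X}=A\omega_\tau+C\ne0$.
\end{proof}

\begin{lem}
There is an edge switch with $F(\off^\circ)\ne0$ for every label.
\end{lem}

\begin{proof}
Join $r+1$ copies of a graph of type $\tau$ in series. Take two such chains and join their last vertices by an edge $f$ with the given label. Call the result $Q$, rooted at the first vertices of the two chains. The edge $f$ has distance greater than $r$ from the roots, so $Q$ and $Q_{/f}$ have the same type.

Form $\on$ by replacing each copy in $Q$ by $\kk_\tau$. In $X\on$ apply (\ref{kill}) to the copies one after another. The two roots of a copy are never adjacent in the rest of the graph, so all factors are non-zero by Lemma \ref{lem:contr}. We end with $X$ plus the edge $f$ between its roots. This is the first equation of (\ref{sw}).

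The type of $f$ in $XQ$ depends only on whether the roots are connected in $X$. Let $a_1,b_1$ be its coefficients in (\ref{two}) when they are connected, and put
\[
\off=Q-b_1Q_{/f}.
\]
If the roots are connected in $X$, then $F(X\off)=a_1F(XQ_{-f})$, and $XQ_{-f}$ is $X$ with two chains glued at single vertices. If they are not, then $X$ is a disjoint union of two parts, each glued to $Q$ or $Q_{/f}$ at a single vertex. In both cases (\ref{cut}) shows that $F(X\off)/F(X)$ depends only on the type of $X$. Finally, $F(X\off)$ and $F(\off^\circ)$ lie in $U$, because $b_1\in\mm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Lemmas \ref{lem:dich} and \ref{lem:vs} we may use the edge switch just constructed. Take $\tF$ from Lemma \ref{lem:sw}. For an edge $f$ put $\ell_f=F(\on^\circ)/F(\off^\circ)$, using the pair for its label.

Fix $G$ and $e=uv$. Let $S\subseteq E\setminus\{e\}$ and $H=G_{-S}$. In $G_S$, replace the switch at $e$ by $e$ itself, using (\ref{sw}), and apply (\ref{two}) to $e$. In the contracted graph, the switches of the other edges joining $u,v$ hang at a single vertex, and we remove them by (\ref{cut}). With (\ref{mixed}) we get
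\begin{equation}\label{lin}
\tF(H)=\alpha\,\tF(H_{-e})+\beta\Bigl(\prod_f\ell_f\Bigr)\tF(H_{/uv}),
\end{equation}
where $f$ runs over the edges of $H_{-e}$ joining $u,v$, and $\alpha\ne0$ and $\beta$ do not depend on $S$.

Fix a label, and regard (\ref{lin}), for all pairs $(H,e)$ with this label on $e$, as a system of linear equations in $\alpha,\beta$. Finitely many such $H$ can be glued along $e$ into one graph $G$. Up to isolated vertices, which cancel from (\ref{lin}), each of them is then some $G_{-S}$. So every finite subsystem has a solution with $\alpha\ne0$. A linear system in two unknowns is equivalent to a finite subsystem. Hence we may take $\alpha=\alpha_e\neq 0$ and $\beta=\beta_e$ to depend only on the label of $e$.

Divide $\tF$ by the prefactor $\prod_e\alpha_e$. Then (\ref{lin}) holds with $1$, $\beta_e/\alpha_e$, $\ell_f/\alpha_f$ in place of $\alpha$, $\beta$, $\ell_f$. Applying it to the edges of a bundle in turn gives (\ref{const}) with $y=1$ and $z=0$.
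\end{proof}

\section{The explicit form of the solution}\label{sec:expl}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_\eta$ be the sum (\ref{xi}) with each term multiplied by $\eta$ to the power of the nullity of $A\cup B$. Then $\xi_0=\xi_{ac}$, and for $\eta\ne0$
\[
\xi_\eta(G)=\eta^{-|V|}\,\xi_{lab}(G,\eta x,\eta y,\eta^2z,\bar t).
\]
So $\xi_\eta$ satisfies (\ref{rec}) with coefficients $(1,\eta yt_e,\eta zt_e)$ at loops and $(1,yt_e,zt_e)$ at other edges. These are polynomial identities, so they hold also for $\eta=0$. The polynomial $M$ has coefficients $(1,0,0)$ at loops and $(1,0,\zeta_m-\zeta_{m'})$ at other edges, where $m,m'$ are the label multisets of the bundle with and without $e$, and $\zeta_\emptyset=0$. This proves the converse part.

Adding a loop $f$ at a vertex $v$ multiplies $y\xi_\eta(G)+z\xi_\eta(G_{-v})$ by $1+\eta yt_f$. By induction on the size of the bundle, $\xi_\eta$ therefore satisfies (\ref{const}), with $t_m$ determined from the values on single edges by
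\begin{equation}\label{tm}
t_{m+m'}=t_m+t_{m'}+\eta y\,t_mt_{m'} .
\end{equation}

Now let $\tF$ be given by Proposition \ref{core}. It is determined by (\ref{const}) and $x_0=\tF(K_1)$. Put $d=x_0y+z$. If $d=0$ or all $t_m=0$, then $\tF=x_0^{|V|}$, an instance of $M$. If $y=0$, then $\tF$ is the instance of $M$ with $\zeta_m=zt_m$. In the remaining case it suffices to prove (\ref{tm}) for some $\eta\in L$.

Consider a triangle with bundles $m_1,m_2,m_3$, and write $t_i=t_{m_i}$. Eliminating $m_3$ first gives the value
\[
x_0^3+x_0d\,(t_1+t_2+t_3)+yd\,(t_1t_2+t_3\,t_{m_1+m_2}).
\]
Put $R(m,m')=t_{m+m'}-t_m-t_{m'}$. Since $yd\ne0$, the expression $t_3R(m_1,m_2)$ is symmetric in $m_1,m_2,m_3$. Choose $n$ with $t_n\ne0$. Then
\[
t_n^2R(m,m')=t_nt_mR(m',n)=t_mt_{m'}R(n,n),
\]
which is (\ref{tm}) with $\eta=R(n,n)/(yt_n^2)$.
\end{proof}

\section{Solutions with infinitely many variables}\label{sec:inf}

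In this section we prove Theorem \ref{inf}. We begin with the construction for part (b). Let $Z(G)=\xi(G,-2,-3,0)$. For vertex weights $s_v$ put
\[
\Phi(G)=\sum_{S\subseteq V}Z(G_{-S})\prod_{v\in S}s_v .
\]
This is a weighted form of the vertex subset expansion in \cite{T2}. Deletion and contraction for $Z$ give
\begin{equation}\label{phi}
\Phi(G)=\Phi(G_{-e})-3\Phi(G_{/e})+3s\,\Phi(G_{\dagger e}),
\end{equation}
whatever weight $s$ is given to the merged vertex. So for constant weights $s$ we have $\Phi=\xi(G,s-2,-3,3s)$. Write $\psi=\xi(G,0,-3,6)$ for the case $s=2$. From (\ref{xi}) we compute
\[
\begin{array}{c|cccccc}
G&K_1&K_2&P_3&K_3&K_4-e&K_4\\ \hline
\psi(G)&0&6&-18&0&180&0
\end{array}
\]
where $P_n$ is the path on $n$ vertices.

Glue at $v$ a rooted graph $Y$ whose other vertices have weight $2$. This multiplies the terms of $\Phi$ with $v\in S$ by $\psi(Y_{-v})$. It multiplies the other terms by $Z(Y)/Z(K_1)=\psi(Y_{-v})-\psi(Y)/2$. For $Y=K_4$ both factors vanish. The idea is to use such pendant copies of $K_4$ as markers: a term in which a new one appears can be dropped.

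A \emph{flag} at $v$ is a triangle whose three vertices have degree three and are all adjacent to $v$. In a component $K_4$ we regard just one triangle as a flag. Flags are then pairwise disjoint, and no flag is attached to a vertex of another. Let $s_0=2$ and $\K=\mathbb Q(s_1,s_2,\dots)$ with indeterminates $s_j$. Form $G^\flat$ by removing all flags and giving weight $s_j$ to each vertex which carried $j$ flags. Define a multiplicative invariant by
\[
F(K_1)=x,\qquad F(K_3)=1,\qquad F(G)=\Phi(G^\flat)\ \text{ for all other connected }G.
\]

\begin{lem}
$F$ is the solution of a local recurrence over $\K$.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. For $G=K_3$ use $F(K_3)=-F(P_3)/18$. Otherwise call a flag of $G$ \emph{old} if it contains no end of $e$. For $G'\in\{G_{-e},G_{/e},G_{\dagger e}\}$, let $\Phi'(G')$ be the value of $\Phi$ after removing the old flags from $G'$, each remaining vertex being weighted by its number of old flags.

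What remains may contain a flag, a component $K_1$ or a component $K_3$, all of whose vertices have weight $s_0$. In that case $\Phi'(G')=0$. In every other case $\Phi'(G')=F(G')$, since old flags at extracted vertices become components $K_3$ of value $1$. Each of the three configurations must contain a vertex within distance $1$ of $e$, so its presence is a local property of $(G,e)$. It therefore suffices to express $F(G)$ through the three values $\Phi'(G')$ with local coefficients in $\K$. The vanishing terms then receive the coefficient $0$.

If all flags are old, (\ref{phi}) does this. Otherwise $e$ meets one of $j$ flags at a vertex $v$. Write $F(G)=s_jI+J$, where $s_jI$ collects the terms with $v\in S$. The table gives
\begin{align*}
\Phi'(G_{-e})&=-90J,&\Phi'(G_{\dagger e})&=6I&&\text{if }v\in e,\\
\Phi'(G_{-e})&=-18s_{j-1}I-108J,&\Phi'(G_{\dagger e})&=-3J&&\text{if }v\notin e.
\end{align*}
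In both cases we can solve for $I$ and $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
For (a), let $G_{n,j}$ be $P_n$ with every edge of multiplicity $j$. For (b), let it be $P_n$ with $j\ge1$ flags at every vertex. The invariant in question has on $G_{n,j}$ the value $u_n=\xi(P_n,x',y',z')$, where $(x',y',z')$ is $(x,0,\zeta_j)$ in (a) and $(s_j-2,-3,3s_j)$ in (b). From $u_0=1$, $u_1=x'$ and $u_{n+1}=(x'+y')u_n+z'u_{n-1}$ we get
\[
\frac{u_{n+1}u_{n-1}}{u_n^2}=1+\frac{(-z')^{n-1}(x'y'+z')}{u_n^2}.
\]
This is a non-constant rational function of $\zeta_j$, respectively $s_j$, over $\mathbb Q(x)$. Indeed, the last fraction is non-zero, and it vanishes at $\zeta_j=0$, respectively as $s_j\to\infty$. For fixed $n$ these ratios, $j=1,2,\dots$, are thus algebraically independent.

For $n>D$ the number of copies in $G_{n,j}$ of any connected graph of diameter at most $D$ is an affine function of $n$. So a prefactor (\ref{pre}) cancels from the ratio for $n=D+3$ and every $j$. If the invariant were finitary, all these ratios would lie in a finitely generated field, which is impossible.
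\end{proof}

\section{The recurrence with three cases}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that the recurrence is confluent. In each graph below we compare two choices of the first edge to be eliminated. In the last three rows we also compare coefficients of $x$.
\[
\begin{array}{l|l}
P_4&z'(1-w')\bigl(F(K_2)-x^2\bigr)=0\\
K_2\text{ with a loop}&q(w'-1)=0,\quad (p-1)z'=y'q\\
\text{double edge with a loop}&q(w-1)=0,\quad (p-1)z=yq\\
\text{double edge with a pendant edge}&(w'-1)z=(w-1)z',\quad y'z=yz'
\end{array}
\]
Next glue a triangle to a graph $X$ at $v$, and compare a triangle edge at $v$ with the opposite edge. The contraction terms agree, and we get
\begin{equation}\label{tri}
(z-wz')\bigl(F(X)-xF(X_{-v})\bigr)=0 .
\end{equation}

Let $z'\ne0$. Then $F(K_2)=w'x^2+y'x+z'\ne x^2$. The first row gives $w'=1$ and the last gives $w=1$. Equation (\ref{tri}) with $X=K_2$ gives $z=z'$, and then $y=y'$. With the third row this is (\ref{c2}).

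Let $z'=0$. If $z\ne0$, then (\ref{tri}) for a single loop gives $q=0$. For the double edge $X$, the constant term of $F(X)$ is then $z$, contradicting (\ref{tri}). So $z=0$. Now either $q=0$, which is (\ref{c1}), or the second and third rows give $w=w'=1$ and $y=y'=0$, a case of (\ref{c2}).

Conversely, confluence is a set of polynomial identities over $\mathbb Z$ in the coefficients. Conditions (\ref{c1}) and (\ref{c2}) define prime ideals, so it suffices to give solutions over the fraction fields of the two quotient rings. Under (\ref{c1}) a solution is the classical one \cite{OW},
\[
x^{k(G)}\,w^{|E|-|V|+k(G)}\,y^{|V|-k(G)}\;T\bigl(G,(w'x+y')/y,\;p/w\bigr),
\]
where $T$ is the Tutte polynomial. Under (\ref{c2}) put $\lambda=z/q$. Then $\lambda^{|V|}\xi(G,x/\lambda,y/\lambda,z/\lambda^2)$ has coefficients $(1,y,z)$ at non-loops. At loops it has the coefficients $1+y/\lambda=p$ and $z/\lambda=q$.
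\end{proof}

\section{Open questions}

\paragraph{Graphs with loops:} Theorem \ref{main} describes the solution on loopless graphs. Its other values follow from the rule for loops, but we have not classified these rules. Loops can play the role of the flags in Section \ref{sec:inf}.

\begin{question}
Under the hypothesis of Theorem \ref{main}, can loops affect the solution other than through local factors and vertex weights depending on the loops at each vertex?
\end{question}

\paragraph{Fixed initial value:} We used that $x$ is an indeterminate only to reach the normal form (\ref{norm}). From there on the proof works in any discretely valued field.

\begin{question}
Which further solutions, with $w_e\ne0$, appear if confluence is required only for one value of $x$ in $\K$?
\end{question}

\end{document}
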